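\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathbb{M}_2}
\newcommand{\mat}[2]{\begin{pmatrix} #1 & #2 \\ 0 & 1 \end{pmatrix}}

\begin{document}

\title[Five squares]{Five squares in the free metabelian group of rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmak proved that the square length of the free metabelian group of rank $2$ is either $4$ or $5$. We give a short, self-contained proof of this theorem by means of $2\times 2$ matrices and parity arguments. An alternating sum then shows that the exact value is $5$.
\end{abstract}

\maketitle

\section{Introduction}

We study products of squares in the free metabelian group $\M=\F/\F''$, where $\F$ is the free group on $x,y$. The \textit{square length} of $\M$ is the least $n$ such that every product of squares in $\M$ can be written with $n$ squares. The commutator $[x,y]=xyx^{-1}y^{-1}$ is a product of three squares, and Lyndon and Newman \cite{LN} showed that in $\F$ two are not enough (see also Sarkar \cite{Sar}). For commutators in place of squares, the corresponding number for $\M$ is $2$, by a theorem of Bavard and Meigniez \cite{BaMe}.

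In \cite{Bar}, Barmak encodes an element $z\in \M'$ by a Laurent polynomial $P_z$, its \textit{winding invariant}, whose coefficients are the winding numbers of a lattice curve. Among the many applications in that article he singles out the following one \cite[Theorem 57]{Bar}.

\begin{theorem}[Barmak]\label{main}
Five squares suffice to write any product of squares in $\M$. Three squares do not suffice, even for the elements of $\M'$.
\end{theorem}

The only earlier proof known to us is the original one. Its lower bound rests on a theorem about the coefficients of $P_{[u,v]}$, obtained by deforming the curve of $[u,v]$ inside the union of two grids and comparing it with a parallelogram. That theorem is applied to a polynomial with six terms, and five possible directions then have to be ruled out. The upper bound combines two criteria for being a product of three squares, one modulo the ideal $(2,X-1,Y-1)$ and the other modulo $(2,X^2-1,Y-1)$.

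We keep Barmak's strategy of working with $P_z$ modulo $2$, and we simplify each of its three parts. In Section \ref{seccomm} one matrix formula gives both the definition of $P_z$ and the theorem on commutators, so no curves, winding numbers or homotopies are needed. In Section \ref{secsq} we use the polynomial $5+X^2+X^4+Y^2$, for which there are no directions to examine. For the upper bound we study $x^2zy^2$ instead of $z$. The parity of $P_z(1,1)$ is then all that matters, and the second ideal disappears.

Whether the square length is $4$ or $5$ is left open in \cite[Section 6.2]{Bar}. In Section \ref{secfour} we show that our example is not even a product of four squares, so the answer is $5$ (Theorem \ref{four}). To our knowledge this is new. That section is not needed for Theorem \ref{main}.

Several ingredients come from elsewhere, although all of them are proved here. The matrices are those of the Magnus embedding \cite{Mag}, and the freeness of the module $\M'$ is classical (compare \cite[Section 5]{CL} and \cite[Theorem 14]{Bar}). The statement of Lemma \ref{comm} is \cite[Theorem 34]{Bar}. Our proof of it pairs a quotient of the abelianization with a determinant, the two tools that Lysenok and Ushakov use for orientable quadratic equations in \cite[Section 3]{LU}. Identity \eqref{dyck} is the algebraic form of Dyck's theorem on surfaces. Barmak, following Edmunds, points out after his proof that such an identity reformulates the problems of three and four squares, and we start from these reformulations.

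\section{Commutators and triangular matrices}\label{seccomm}

Let $A$ be the multiplicative group of monomials $X^iY^j$, and let $R=\Z[A]=\Z[X^{\pm1},Y^{\pm1}]$. Denote by $g\mapsto m_g$ the homomorphism $\M\to A$ with $m_x=X$ and $m_y=Y$. Its kernel $\M'$ is abelian and is the normal closure of $[x,y]$. Conjugation therefore makes $\M'$ an $R$-module generated by $[x,y]$.

The matrices $\left(\begin{smallmatrix} m&Q\\0&1\end{smallmatrix}\right)$ with $m\in A$ and $Q\in R$ form a metabelian group. So for any $\alpha,\beta\in R$ there is a homomorphism $\rho$ defined on $\M$ by
$$\rho(x)=\mat{X}{\alpha},\qquad \rho(y)=\mat{Y}{\beta}.$$
The upper left entry of $\rho(g)$ is $m_g$, and conjugation by $\rho(g)$ multiplies the upper right entry of a unitriangular matrix by $m_g$. Computing $\rho([x,y])$, we find that the element $z=P\cdot[x,y]$ of $\M'$ satisfies
\begin{equation}\label{matrix}
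\rho(z)=\mat{1}{\big((X-1)\beta-(Y-1)\alpha\big)P}.
\end{equation}
Since $R$ is a domain, $z$ determines $P$, and we write $P=P_z$. Thus $z\mapsto P_z$ is a bijection $\M'\to R$ with
$$P_{[x,y]}=1,\qquad P_{zz'}=P_z+P_{z'},\qquad P_{gzg^{-1}}=m_gP_z.$$
This is the winding invariant. The \textit{area} of $z$ is the integer $P_z(1,1)$.

For a quotient group $B$ of $A$, let $N_B\in\Z[B]$ be the sum of all the elements of $B$ if $B$ is finite, and let $N_B=0$ if $B$ is infinite.

\begin{lemma}\label{comm}
Let $u,v\in\M$ and $B=A/\langle m_u,m_v\rangle$. The image of $P_{[u,v]}$ in $\Z[B]$ is $\pm N_B$.
\end{lemma}

\begin{proof}
Call this image $P$. Over $\Z[B]$ the matrices $\rho(u)$ and $\rho(v)$ are unitriangular, so they commute. Taking $(\alpha,\beta)=(0,1)$ and $(1,0)$ in \eqref{matrix} gives $XP=YP=P$. Hence all the elements of $B$ have the same coefficient $\iota$ in $P$. If $B$ is infinite, this forces $\iota=0$.

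If $B$ is finite, the area of $[u,v]$ is $\iota|B|$. On the other hand, the identities $[g,hh']=[g,h]\cdot h[g,h']h^{-1}$ and $[h,g]=[g,h]^{-1}$ show that the area of $[g,h]$ defines an alternating bilinear form on $\M/\M'=\Z^2$. Its value at $(x,y)$ is $1$, so it is the determinant. The area of $[u,v]$ is therefore $\pm|B|$, and $\iota=\pm1$.
\end{proof}

\section{Three squares and five squares}\label{secsq}

Our example for the lower bound is
$$z_0=[x,y]^5\cdot x^2[x,y]x^{-2}\cdot x^4[x,y]x^{-4}\cdot y^2[x,y]y^{-2},$$
for which $P_{z_0}=5+X^2+X^4+Y^2$. Like every element of $\M'$ it is a product of squares, because $[g,h]=g^2(g^{-1}h)^2h^{-2}$. In this section any odd number could replace the exponent $5$.

\begin{lemma}\label{modtwo}
There is no quotient group $B$ of $A$ such that the image of $P_{z_0}$ in $\Z[B]$ is congruent to $N_B$ modulo $2$.
\end{lemma}

\begin{proof}
Suppose there is one, and regard $1,X^2,X^4,Y^2$ as a list of elements of $B$.

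If $B$ is finite, each element of $B$ occurs in the list an odd number of times. The list consists of four squares, so $|B|$ is even and squaring is surjective on $B$. This is impossible, since squaring is not injective on a finite group of even order.

If $B$ is infinite, each element occurs an even number of times. Then $Y^2$ equals one of $1,X^2,X^4$, and the other two are equal. This gives $X^4=1$ and then $Y^4=1$, so $B$ is finite, a contradiction.
\end{proof}

The upper bound comes from the next observation.

\begin{lemma}\label{even}
Let $v=y$ or $v=xy$. If $z\in\M'$ has even area, then $x^2zv^2$ is a product of three squares.
\end{lemma}

\begin{proof}
Modulo the ideal $(1+X^{-1},\,2,\,1+m_v)$ we have $X\equiv Y\equiv1$, so $P_z\equiv P_z(1,1)\equiv0$. Hence there are $r,s,t\in\M'$ with $P_z=(1+X^{-1})P_r+2P_s+(1+m_v)P_t$. Then
\[
(xr)^2s^2(tv)^2=x^2\cdot(x^{-1}rx)\,r\,s^2\,t\,(vtv^{-1})\cdot v^2=x^2zv^2.\qedhere
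\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1. Three squares do not suffice.} The following identity holds in every group, as one checks by cancellation:
\begin{equation}\label{dyck}
a^2b^2c^2=w^2[u,v],\quad\text{where } w=a^2b^2cb^{-1}a^{-1},\ \ u=ab,\ \ v=(bc)^{-1}.
\end{equation}
So if $z_0$ is a product of three squares, we can write $z_0=w^2[u,v]$. Then $m_w^2=1$, whence $w\in\M'$ and $P_{z_0}=2P_w+P_{[u,v]}$. Let $B=A/\langle m_u,m_v\rangle$. By Lemma \ref{comm}, the image of $P_{z_0}$ in $\Z[B]$ is congruent to $N_B$ modulo $2$. This contradicts Lemma \ref{modtwo}.

\smallskip

\textit{Step 2. Five squares suffice.} If $g$ is a product of squares, then $m_g=X^{2k}Y^{2l}$ for some $k,l\in\Z$. Define $z,z'\in\M'$ by
$$g=x^{2k-2}\cdot x^2zy^2\cdot y^{2l-2}=x^{2k-4}\cdot x^2z'(xy)^2\cdot y^{2l-2}.$$
Then $z'=x^2zy^2(xy)^{-2}=x^2zx^{-2}\cdot x[x,y]x^{-1}$, so the areas of $z$ and $z'$ differ by $1$. One of them is even. By Lemma \ref{even}, the middle factor in the corresponding expression for $g$ is a product of three squares. The two outer factors are squares.
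\end{proof}

\section{Products of four squares}\label{secfour}

With a fourth square, the factor $2$ in Step 1 becomes $1+m$ for a monomial $m$. Here we use that the constant term of $P_{z_0}$ is larger than the sum of the other coefficients.

\begin{theorem}\label{four}
The element $z_0$ is not a product of four squares. Hence the square length of $\M$ is $5$.
\end{theorem}

\begin{proof}
Suppose $z_0$ is a product of four squares. By \eqref{dyck} we can write $z_0=d^2w^2[u,v]$. Then $m_{dw}^2=1$, so $dw\in\M'$. Since $d^2w^2=d(dw)d^{-1}\cdot dw$, we have $P_{z_0}=(1+m_d)P_{dw}+P_{[u,v]}$. Let $B=A/\langle m_u,m_v\rangle$ and let $m\in B$ be the class of $m_d$. By Lemma \ref{comm} there is $Q\in\Z[B]$ such that
\begin{equation}\label{eqfour}
5+X^2+X^4+Y^2=(1+m)Q\pm N_B\quad\text{in }\Z[B].
\end{equation}

If $m$ has odd order $k$, put $C=B/\langle m\rangle$, which is finite if and only if $B$ is. The projection $\Z[B]\to\Z[C]$ sends $1+m$ to $2$ and $N_B$ to $kN_C$. Then \eqref{eqfour} contradicts Lemma \ref{modtwo} for the group $C$.

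If $m$ has even or infinite order, define an additive map $\varphi:\Z[B]\to\Z$ by $\varphi(m^j)=(-1)^j$ and $\varphi(b)=0$ for $b\in B\smallsetminus\langle m\rangle$. Multiplication by $m$ changes the sign of $\varphi$. Hence $\varphi$ vanishes on $(1+m)Q$, and also on $N_B=mN_B$. But its value on the left side of \eqref{eqfour} is at least $5-3>0$, a contradiction.

The last assertion now follows from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bar} J.A. Barmak, \textit{The winding invariant}, arXiv:1904.10072 (2019).

\bibitem{BaMe} C. Bavard and G. Meigniez, \textit{Commutateurs dans les groupes m\'etab\'eliens}, Indag. Math. (N.S.) 3 (1992), 129--135.

\bibitem{CL} J.H. Conway and J.C. Lagarias, \textit{Tiling with polyominoes and combinatorial group theory}, J. Combin. Theory Ser. A 53 (1990), 183--208.

\bibitem{LN} R.C. Lyndon and M. Newman, \textit{Commutators as products of squares}, Proc. Amer. Math. Soc. 39 (1973), 267--272.

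\bibitem{LU} I. Lysenok and A. Ushakov, \textit{Orientable quadratic equations in free metabelian groups}, arXiv:1804.06018 (2018).

\bibitem{Mag} W. Magnus, \textit{On a theorem of Marshall Hall}, Ann. of Math. (2) 40 (1939), 764--768.

\bibitem{Sar} S. Sarkar, \textit{Commutators and squares in free groups}, Algebr. Geom. Topol. 4 (2004), 595--602.

\end{thebibliography}

\end{document}
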